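\documentclass{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Algebras ramified on a quartic]
{A short proof of cyclicity for division algebras ramified on a plane quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kunyavski\u\i, Rowen, Tikhonov and Yanchevski\u\i\ showed that, for $k$
algebraically closed of characteristic $0$, a central division algebra over
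$k(x,y)$ ramified only on a plane quartic is cyclic, with index equal to its
exponent. We give a short proof that treats all quartics at once.
\end{abstract}

\maketitle

\section{Main result} \label{sec:main}

Throughout, $k$ is an algebraically closed field of characteristic $0$ and
$L=k(x,y)$ is the function field of $\PP^2_k$. Kunyavski\u\i, Rowen, Tikhonov and
Yanchevski\u\i\ \cite{KRTY} proved that a central division $L$-algebra ramified
only on a quartic is a symbol algebra of degree equal to its exponent. Their
theorem extended earlier work such as that of Ford \cite{Fo} and Van den Bergh
\cite{vdB} on cubics. With no condition on the ramification, index equals
exponent by de Jong \cite{dJ}, and cyclicity in exponent $5$ has recently been
obtained by Belmans and Van den Bergh \cite{BV}. Neither result gives cyclicity
in arbitrary exponent, and neither is used here.

We keep the plan of \cite{KRTY}, which is to project from a point of the quartic
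and apply the theorems of Faddeev and Tsen to the resulting line over $k(x)$.
The proof there distinguishes five types of quartic and three types of
ramification on the line, with further subcases. For irreducible quartics it
also uses the Artin--Mumford sequence, push-forward of divisors and the
reciprocity law for corestrictions. Two choices make all of this unnecessary. We
project from a \emph{general} point of the quartic, so that at most three
geometric points of the line are ramified. We then choose a coordinate on the
line whose \emph{values at these points are the residues of the algebra}. This
coordinate is the first entry of the required symbol.

\bigskip

Fix $n\geq 1$ and a primitive $n$th root of unity $\rho\in k$. The Brauer group
is written additively, and ${}_n\!\Br(L)$ is its $n$-torsion. For $a,b\in L^*$,
the symbol algebra $(a,b)_n$ has generators $i,j$ with $i^n=a$, $j^n=b$,
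$ij=\rho ji$. We use the same notation for its class in ${}_n\!\Br(L)$.

Let $v\colon L^*\twoheadrightarrow\Z$ be a discrete valuation trivial on $k$,
with ring $\cO_v$ and residue field $\kappa(v)$. There is a residue homomorphism
$$
\ram_v\colon {}_n\!\Br(L)\longrightarrow \kappa(v)^*/\kappa(v)^{*n},
$$
and a class is \emph{unramified} at $v$ if its residue is trivial. Irreducible
curves in $\PP^2_k$ and closed points of $\PP^1_{k(x)}$ are identified with the
valuations they define. We need three classical facts.

\begin{itemize}
\item[(A)] A class is unramified at $v$ if and only if it comes from an Azumaya
algebra over $\cO_v$ (\cite{AB}, \cite[Ch.~10]{Sa99}).

\item[(B)] The residue of $(a,b)_n$ at $v$ is represented by the image in
$\kappa(v)$ of
$$(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}.$$
In particular it is $\bar a^{\,v(b)}$ if $v(a)=0$ (the tame symbol formula,
\cite[Ch.~7]{GS}).

\item[(C)] Let $K=k(x)$, and let $t$ be any element with $L=K(t)$. A class in
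${}_n\!\Br(L)$ that is unramified at all closed points of $\Spec K[t]$ is zero.
Indeed, it comes from $\Br(K)$ by Faddeev's theorem, and $\Br(K)=0$ by Tsen's
theorem (\cite{Fa}, \cite[Ch.~6]{GS}).
\end{itemize}

\bigskip

Here is the result of \cite{KRTY}. The quartic may be singular, reducible or
non-reduced.

\begin{theorem}[{\cite[Theorem 1.2]{KRTY}}] \label{th:main}
Let $C\subset\PP^2_k$ be a quartic curve. Let $\cD$ be a central division algebra
of exponent $n$ over $L$, unramified at every irreducible curve of $\PP^2_k$ not
contained in $C$. Then $\cD$ is isomorphic to a symbol algebra of degree $n$. In
particular, $\cD$ is cyclic and $\ind(\cD)=\exp(\cD)$.
\end{theorem}

The two choices described above give two propositions. The first concerns the
line.

\begin{prop} \label{prop:line}
Let $K=k(x)$ and $\alpha\in{}_n\!\Br(K(y))$. Suppose there is a nonzero
$F\in K[y]$ of degree at most $3$ such that $\alpha$ is unramified at infinity and
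at every closed point of $\Spec K[y]$ that is not a zero of $F$. Then
$$
\alpha=(w,g(w))_n
$$
for a fractional linear function $w\in K(y)$ and a cubic polynomial $g$ over $K$.
\end{prop}

\begin{remark}
That such a class is a symbol is known: see \cite[Proposition 1.3]{KRTY}, and
\cite{RST} for $n=2$. Becher and Raczek \cite{BR} bound the number of symbols
needed for ramification of any degree. The idea of writing a residue as a
quotient of linear polynomials occurs in one subcase of the proof in
\cite{KRTY}. We arrange that it always applies, and take the quotient as a new
coordinate, so that a single formula covers every case.
\end{remark}

The second proposition passes from the plane to the line.

\begin{prop} \label{prop:plane}
If $\alpha\in{}_n\!\Br(L)$ is ramified only on a quartic $C\subset\PP^2_k$, then
in suitable projective coordinates $\alpha$ satisfies the hypothesis of
Proposition~\ref{prop:line}.
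\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main} from Propositions \ref{prop:line}
and \ref{prop:plane}]
The propositions show that $\cD$ is Brauer equivalent to a symbol algebra $\cA$
of degree $n$. Thus $\cA\cong M_r(\cD)$ with $n=r\ind(\cD)$. Since $n=\exp(\cD)$
divides $\ind(\cD)$, we have $r=1$.
\end{proof}

\section{Proof of Proposition \ref{prop:line}} \label{sec:line}

Removing repeated factors from $F$ and adding linear ones, we may assume that
$F$ is a cubic with distinct roots $\theta_1,\theta_2,\theta_3\in\Kb$. By the
Chinese remainder theorem, there is an $a\in K[y]$, prime to $F$, whose value at
each closed point dividing $F$ represents the residue of $\alpha$ there. Put
$a_i=a(\theta_i)\neq0$.

We may assume that $a_1,a_2,a_3$ are distinct. Indeed, we are free to replace $a$
by $(y-c)^na$ for any $c\in K$ with $F(c)\ne0$, and this replaces $a_i$ by
$(\theta_i-c)^na_i$. As polynomials in $c$, these three expressions are pairwise
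different, because they have different roots. So all but finitely many $c$ in
the infinite field $K$ will do.

There is now a unique fractional linear transformation $w\in\Kb(y)$ with
$$
w(\theta_i)=a_i\qquad(i=1,2,3).
$$
The group $\Gal(\Kb/K)$ permutes the pairs $(\theta_i,a_i)$, so by uniqueness it
fixes $w$. Hence $w\in K(y)$, and $K(y)=K(w)$ because $w$ has degree one. The
Galois group also fixes
$$
g(T)=(1-T/a_1)(1-T/a_2)(1-T/a_3),
$$
so $g\in K[T]$.

Use $w$ as the coordinate on $\PP^1_K$. The zeros of $F(y)$ are exactly the zeros
of $g(w)$. At each of them $w$ and $a$ take the same value, so the residue of
$\alpha$ is $\bar w$. At all other points $\alpha$ is unramified.

By (B), the symbol $(w,g(w))_n$ has the same residues on $\Spec K[w]$. At a zero
of $g(w)$, the function $w$ is a unit and $g(w)$ is a uniformizer, so the residue
is $\bar w$. At $w=0$ the residue is $g(0)^{-1}=1$. Elsewhere both entries are
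units. Therefore $\alpha-(w,g(w))_n=0$, by (C) with $t=w$. \qed

\section{Proof of Proposition \ref{prop:plane}} \label{sec:plane}

Let $\Gamma$ be an irreducible component of $C$, and let $\pi$ be a uniformizer
of the local ring $\cO_\Gamma$ of $\PP^2_k$ at its generic point. Lift
$\ram_\Gamma(\alpha)$ to a unit $u\in\cO_\Gamma^*$. By (B),
\begin{equation} \label{eq:split}
\alpha=\beta+(u,\pi)_n
\end{equation}
with $\beta$ unramified at $\Gamma$. By (A), $\beta$ comes from an Azumaya algebra
$\cA$ over $\cO_\Gamma$.

The algebra $\cA$ extends to an Azumaya algebra over some affine open set
$U\subset\PP^2_k$ meeting $\Gamma$. To see this, take a basis of $\cA$ containing
$1$, and choose $U$ so that the structure constants are regular on $U$ and the
determinant of $\cA\otimes\cA^{\mathrm{op}}\to\End_{\cO_\Gamma}(\cA)$ is
invertible on $U$. Shrinking $U$, we may assume that $u$ is also regular and
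invertible on $U$.

Pick a point $P\in U\cap\Gamma$. Choose homogeneous coordinates with $P=(0:1:0)$,
and put $x=X/Z$, $y=Y/Z$, $K=k(x)$. Since $P\in C$, the quartic form defining $C$
has no $Y^4$ term. Setting $Z=1$ in it gives a nonzero $F\in k[x,y]$ with
$\deg_yF\leq3$.

By Gauss's lemma, a closed point of $\Spec K[y]$ is defined by an irreducible
polynomial $p\in k[x,y]$, and its valuation is that of the plane curve $p=0$.
Hence $\alpha$ is unramified at this point unless $p$ divides $F$.

It remains to consider the valuation $v=-\deg_y$ at infinity. The affine
coordinates $X/Y=x/y$ and $Z/Y=1/y$ centered at $P$ both have valuation $1$. So
every function $h$ regular at $P$ lies in $\cO_v$ and reduces to the constant
$h(P)$. In particular $\cO(U)\subset\cO_v$, and $\beta$ is unramified at $v$ by
(A). Also, $u$ reduces to $u(P)\in k^*$. By \eqref{eq:split} and (B), the residue
$\ram_v(\alpha)$ is represented by $u(P)^{v(\pi)}$. This is an $n$th power, since
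$k$ is algebraically closed, so $\alpha$ is unramified at infinity. This proves
Proposition~\ref{prop:plane}, and with it Theorem~\ref{th:main}. \qed

\begin{remark}
The valuation $v$ is that of the exceptional curve of the blow-up at $P$. Some
restriction on $P$ is needed: the symbol $(x,y)_n$ is ramified only on the
triangle $XYZ=0$, and if $P$ is the vertex $(0:1:0)$ its residue at $v$ is
$x^{-1}$. Decompositions like \eqref{eq:split} are standard in the local study of
ramification on surfaces; see Saltman \cite{Sa07}. It is also well known, from
the Artin--Mumford sequence \cite{AM}, that blowing up any smooth point of the
ramification divisor creates no new ramification. Because we may choose $P$, the
elementary argument above is enough.
\end{remark}

\end{document}
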